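# On the Complexity of Sparse Representation in Fourier and Canonical Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of writing a signal of length $N$ as a combination of as few sinusoids and spikes as possible. The ProSparse algorithm of Dragotti and Lu solves it in polynomial time when the number of atoms satisfies $K<\sqrt{2N}$. The known hardness results for sparse representation say nothing about larger $K$, because they encode the hard instance in the dictionary, and here the dictionary is fixed.

In this paper, we determine the worst-case complexity of the problem. We give an algorithm that finds all $K$-sparse representations in $N^{O(1+K^2/N)}$ operations. This is polynomial for $K\le C\sqrt N$, for every constant $C$. We prove that the order of the exponent is optimal under the Exponential Time Hypothesis, and that the problem is NP-complete for $K\le N^{1/2+\varepsilon}$. We further show that the barrier persists under noise and at every length, primes included. For $K\le N^{1/2+\varepsilon}$, approximating the best $K$-term error within any polynomial factor is NP-hard under randomized reductions. The square-root bottleneck for spikes and sinusoids therefore applies to all efficient algorithms.

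## I. Introduction

Let $y\in\mathbb C^N$ be a superposition of $K_p$ Fourier atoms and $K_q$ spikes. That is,
$$y=Dx=Fa+b,\qquad D=[F,I],\qquad x=(a,b),$$
where $F$ is the unitary Fourier matrix and $x$ has $K=K_p+K_q$ nonzero entries. We are interested in the cost of solving
$$(P_0):\qquad \min_{\tilde x}\|\tilde x\|_0\quad\text{s.t.}\quad y=D\tilde x .$$

Donoho and Huo [1] showed that the solution is unique when $K<\sqrt N$, and that $\ell_1$ minimization finds it when $K<\sqrt N/2$. Elad and Bruckstein [2] raised the second bound to $(\sqrt2-0.5)\sqrt N$. Dragotti and Lu [3] then introduced ProSparse, which lists in polynomial time all representations with
$$K_pK_q<N/2. \tag{1}$$
ProSparse applies Prony's method to a window of samples that contains no spike. Related algorithms for sparse interpolation with errors [4], [5] also require an error-free subsequence. Random supports allow larger sparsity levels [6]–[8]. The restriction of the worst-case guarantees to $K=O(\sqrt N)$ is known as the *square-root bottleneck*.

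On the negative side, $(P_0)$ is NP-hard for general dictionaries [9], [10], and it is also hard to approximate [11], [12]. In these results the dictionary is part of the input. Hardness for fixed matrices is known in coding theory [13], but those matrices are designed for the purpose. As observed in [3], the general theory leaves open the complexity for structured dictionaries. To our knowledge, no hardness result was available for $[F,I]$ at any sparsity level.

The main contribution of this paper is to settle this question, in three steps.

First, for every $N$, all $(K_p,K_q)$-sparse representations of a signal can be found in
$$N^{O(1+K_pK_q/N)} \tag{2}$$
operations (Proposition 1). The constant $1/2$ in (1) can thus be replaced by any constant.

Second, (2) is optimal. When $N$ ranges over the powers of two, $(P_0)$ is NP-hard for $K\le N^{1/2+\varepsilon}$. Under the Exponential Time Hypothesis (ETH), the exponent needed for $K\le C\sqrt N$ is of order $C^2$. Polynomial time is therefore lost as soon as $K/\sqrt N\to\infty$ (Proposition 2 and Corollary 2).

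Third, hardness does not depend on exact data or on the divisors of $N$. Let
$$\sigma_K(y)=\min_{\|x\|_0\le K}\|y-Dx\|_2 .$$
For $K\le\sqrt N/3$, orthogonal matching pursuit attains this error within a factor $\sqrt{1+6K}$ [14]. We show that for $K\le N^{1/2+\varepsilon}$ no polynomial factor is attainable unless $\mathrm{NP}\subseteq\mathrm{BPP}$. This remains true if $N$ is prime, the samples have $O(\log N)$ bits, and the algorithm may use $N^{1/6}$ extra atoms (Proposition 3).

Section II reviews two algebraic tools. Section III contains the main results, and Section IV extends them to other dictionaries. We conclude in Section V. The proof for noisy signals is given in the Appendix.

Indices are taken in $\mathbb Z_N$. We write $\mathbf e(\theta)=\exp(2\pi i\theta)$, $\omega=\mathbf e(1/N)$ and $F_{n,m}=\omega^{nm}/\sqrt N$. The spike at $n$ is $\delta_n$, and supports are regarded as sets of atoms. In exact problems the scaling of the atoms is irrelevant, so there we drop the factor $1/\sqrt N$. An *operation* is a field operation or a test for zero, with $\omega$ given. Lower bounds refer to the Turing model, where $|y|\ge N$ denotes the bit length of $y$.

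## II. Overview of Prony's Method and Zero Patterns

We use Prony's method in its classical determinantal form. Given samples $w_\ell,\dots,w_{\ell+2p-1}$, define
$$\Pi(X)=\det\begin{bmatrix}w_\ell&w_{\ell+1}&\cdots&w_{\ell+p}\\ \vdots&\vdots&&\vdots\\ w_{\ell+p-1}&w_{\ell+p}&\cdots&w_{\ell+2p-1}\\ 1&X&\cdots&X^p\end{bmatrix}. \tag{3}$$

**Lemma 1.** *Suppose $w_n=\sum_{m\in\Sigma}a_m\xi_m^n$ on this window, where $|\Sigma|=p$, the $a_m$ are nonzero, and the $\xi_m$ are distinct and nonzero. Then $\Pi$ is a nonzero multiple of $\prod_{m\in\Sigma}(X-\xi_m)$.*

*Proof.* The first $p$ rows of (3) are obtained from the rows $(1,\xi_m,\dots,\xi_m^p)$, $m\in\Sigma$, by multiplication with the invertible matrix $(a_m\xi_m^{\ell+i})_{i,m}$. What remains is a Vandermonde determinant. ∎

Some of our samples will be unknown, so $\Pi$ will depend on parameters. Given polynomials $f_1,\dots,f_s$ in $\kappa$ variables, their *zero pattern* at $t\in\mathbb C^\kappa$ is the set $\{i:f_i(t)=0\}$. Rónyai, Babai and Ganapathy [15] bounded the number of zero patterns by a linear independence argument. Patterns can be enumerated by general methods of real algebraic geometry [16]. For our purpose it is simpler to turn the argument of [15] into an algorithm.

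**Lemma 2.** *Let the $f_i$ have degree at most $d\ge1$, and let $\Delta=\binom{sd+\kappa}{\kappa}\le(sd+1)^\kappa$. A family of at most $\Delta$ sets that contains every zero pattern can be computed in $(s\Delta)^{O(1)}$ operations.*

*Proof.* We build such a family $\mathcal Z_j$ for $f_1,\dots,f_j$, starting from $\mathcal Z_0=\{\emptyset\}$. The candidates at step $j$ are the sets $Z$ and $Z\cup\{j\}$ with $Z\in\mathcal Z_{j-1}$. Order them by nondecreasing size, and attach to each candidate $Z$ the polynomial
$$g_Z=\prod_{i\le j,\ i\notin Z}f_i .$$
Keep $Z$ if $g_Z$ is not in the span of the polynomials of the earlier candidates. The polynomials that are kept are linearly independent and have degree at most $sd$, so there are at most $\Delta$ of them.

Suppose $Z$ is the zero pattern of $f_1,\dots,f_j$ at $t$. By induction it is a candidate. Every earlier candidate $Z'$ omits an element of $Z$, so $g_{Z'}(t)=0$. Since $g_Z(t)\ne0$, the set $Z$ is kept. ∎

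## III. The Complexity of Sparse Representation in Fourier and Canonical Bases

### A. An Algorithm for All Sparsity Levels

Beyond the bound (1), every window may contain spikes. However, some window contains only a few. We guess their locations and treat their amplitudes as variables. We cannot expect to solve for these amplitudes, because there may be a continuum of representations. Instead, we enumerate the sets of frequencies that Prony's method can return as the amplitudes vary.

**Proposition 1.** *Let $N\ge2$, $y\in\mathbb C^N$, $K_p,K_q\le N$ and $\kappa=\lfloor2K_pK_q/N\rfloor$. There is a deterministic algorithm that lists, in $N^{O(\kappa+1)}$ operations, the supports of all $x=(a,b)$ with*
$$y=Dx,\qquad\|a\|_0\le K_p,\qquad\|b\|_0\le K_q .$$
*For $y\in\mathbb Q(\omega)^N$, its bit complexity is $N^{O(\kappa+1)}|y|^{O(1)}$.*

The representations on each listed support are then given by a linear system.

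> **Algorithm 1: Prony's method with unknown samples**
>
> If $\|y\|_0\le K_q$, output the support of $(0,y)$. Then, for each $1\le p\le K_p$, each $\ell\in\mathbb Z_N$, and each $J\subseteq\mathbb Z_N$ with $|J|\le\kappa$:
>
> 1. Set $w(t)=y-\sum_{n\in J}t_n\delta_n$. Form the determinant $\Pi(t;X)$ in (3) from $w_\ell(t),\dots,w_{\ell+2p-1}(t)$.
> 2. Apply Lemma 2 to the $N$ polynomials $t\mapsto\Pi(t;\omega^m)$.
> 3. For each returned set $\Sigma$ of size $p$, solve $\sum_{m\in\Sigma}a_m(t)\omega^{mn}=w_n(t)$, $\ell\le n<\ell+p$, for the affine functions $a_m(t)$. Set $b(t)=y-Fa(t)$.
> 4. Apply Lemma 2 to the $N$ entries of $b(t)$. For each returned set, let $S$ be its complement. Output $(\Sigma,S)$ if $|S|\le K_q$ and $y$ has a representation with exactly this support.

*Proof.* Every output is valid by the last test. That test is linear algebra: the system on $(\Sigma,S)$ must be consistent, and no unknown may vanish on its whole solution space.

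Conversely, let $(a,b)$ be a representation as in the statement, with support $(\Sigma,S)$ and $p=|\Sigma|\ge1$. Each spike lies in at most $2p$ of the $N$ cyclic windows of length $2p$. Hence some window meets $S$ in a set $J$ of at most $\kappa$ positions. Put $t^*=(b_n)_{n\in J}$. Then $w(t^*)=Fa$ on that window.

By Lemma 1, $\Sigma$ is the zero pattern at $t^*$ in Step 2, so it is returned. The system in Step 3 is an invertible Vandermonde system, which gives $a(t^*)=a$ and $b(t^*)=b$. The complement of $S$ is then the zero pattern at $t^*$ in Step 4, and $(\Sigma,S)$ is output.

There are at most $N^2(N+1)^\kappa$ choices of $(p,\ell,J)$. The polynomials in Step 2 have degree at most $N$ in at most $\kappa$ variables. Their coefficients are obtained by interpolation on $\{0,\dots,N\}^J$. Each use of Lemma 2 has $\Delta\le(N^2+1)^\kappa$. This proves the operation count.

Finally, every number that occurs is derived from the input by a bounded number of stages. Each stage is a determinant, a Gaussian elimination, or a product of at most $N$ polynomials. Over $\mathbb Q(\omega)$, each has bit complexity polynomial in $N^{\kappa+1}$ and the size of its input. ∎

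Since $K_pK_q\le K^2/4$, we may try $K=0,1,2,\dots$ in turn and obtain the following.

**Corollary 1.** *For every $N$, $(P_0)$ can be solved in $N^{O(1+K^2/N)}$ operations, where $K$ is its optimal value. In particular, it is solvable in polynomial time when $K\le C\sqrt N$, for any fixed $C$.*

### B. A Matching Lower Bound

We reduce from the following problem. We are given nonempty sets $A_0,\dots,A_{L-1}$, each consisting of at most $s$ integers of absolute value at most $H$, where $H\ge1$ is an integer. A *zero-sum selection* is a choice of $f(l)\in A_l$ for each $l$ such that $\sum_lf(l)=0$.

Choose an integer $M>Ls(s+1)$ and set
$$N=LM^2,\qquad K=2LM-L-1<2\sqrt{LN}. \tag{4}$$
The *grid* consists of the $LM$ spikes and the $LM$ Fourier atoms whose indices are multiples of $M$. Its Fourier atoms span the signals of period $LM$. For $f\in\mathbb C^L$, define the picket-fence signal
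$$u_f(Mj)=f(j\bmod L),\qquad u_f(n)=0\quad\text{if }M\nmid n .$$
This signal is a combination of grid spikes, and also a combination of grid Fourier atoms. In the second expansion, the coefficient of the constant atom is a nonzero multiple of $\sum_lf(l)$. The next lemma says that a few additional atoms create no other dependencies.

**Lemma 3.** *Suppose $Fa+b=0$, and $(a,b)$ uses at most $Ls$ atoms outside the grid. Then it uses none, and $Fa=u_f$ for some $f$.*

*Proof.* Let $M\nmid\alpha$. The sequence $j\mapsto b_{\alpha+Mj}$ on $\mathbb Z_{LM}$ has at most $Ls$ nonzero entries. Since $b=-Fa$, its frequencies are among the residues modulo $LM$ of the support of $a$. There are at most $L+Ls$ such residues.

By the uncertainty principle [17], a nonzero sequence on $\mathbb Z_{LM}$ and its Fourier transform have support sizes whose product is at least $LM$. But $Ls(L+Ls)<LM$, so our sequence is zero. Hence $b$ is supported on the multiples of $M$. The same argument for the inverse transform gives the same conclusion for $a$. Thus $Fa=-b$ has period $LM$ and vanishes off the multiples of $M$. ∎

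We now encode the sets $A_l$. To the elements $v\in A_l$ assign distinct positions $n(l,v)\equiv Ml\pmod{LM}$. This is possible because $M\ge s$. Call the spikes at these positions *tests*, let $R$ be the set of all tests, and put
$$y_0=\sum_l\sum_{v\in A_l}v\,\delta_{n(l,v)} .$$
Subtracting $u_f$ from $y_0$ cancels one test in class $l$ if $f(l)\in A_l$, and none otherwise.

This subtraction also introduces many other grid atoms. We make them free of charge by forcing every representation to span them. Let $E$ be the grid without the tests and without the constant Fourier atom, so that
$$K=|E|+|R|-L. \tag{5}$$
The span of $E$ is generated by vectors $g_1,\dots,g_{|E|}$ with entries in $\{0,\pm1\}$. These are the spikes of $E$, together with differences of indicators of residue classes modulo $LM$. Define
$$y=y_0+\sum_{i=1}^{|E|}\tau^ig_i,\qquad\tau=N!\,H+1. \tag{6}$$
This is an integer vector, computable in time polynomial in $N$ and $\log H$.

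**Lemma 4.** *If a set $U$ of atoms spans $y$, then its span contains $E$ and $y_0$.*

*Proof.* We may assume that $U$ is independent. Suppose that some $g_j$ is outside its span, and take the largest such $j$. Complete $U\cup\{g_j\}$ to a basis of $\mathbb C^N$ using spikes. Let $\varphi(v)$ be the determinant of this basis with $g_j$ replaced by $v$. Then $\varphi(g_j)\ne0$, while
$$0=\varphi(y)=\varphi(y_0)+\sum_{i\le j}\tau^i\varphi(g_i).$$
The coefficients lie in $\mathbb Z[\omega]$, and all their Galois conjugates have modulus at most $N!\,H=\tau-1$. The product of the conjugates of $\varphi(g_j)$ is a nonzero integer, so one of them has modulus at least $1$. Applying the corresponding automorphism to the identity gives
$$\tau^j\le(\tau-1)(1+\tau+\dots+\tau^{j-1})=\tau^j-1,$$
a contradiction. So $U$ spans every $g_i$, and hence also $y_0$. ∎

**Proposition 2.** *The representations of the signal (6) with at most $K$ atoms are in bijection with the zero-sum selections. Each of them has exactly $K$ atoms.*

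*Proof.* By Lemma 3, a subset of the grid that omits a test in every class is independent. In particular, $E$ is independent.

Let $f$ be a zero-sum selection. Let $U_f$ be the grid without the constant atom and without the $L$ tests at $n(l,f(l))$. This set is independent and has $K$ elements. Its Fourier atoms span $u_f$, its spikes span $y_0-u_f$, and it contains $E$. So $y$ has exactly one representation supported in $U_f$. It remains to show that every set $U$ of at most $K$ atoms that spans $y$ is one of the sets $U_f$.

By Lemma 4, we can extend $E$ to a basis $E\cup U'$ of $\operatorname{span}U$, with $U'\subseteq U\setminus E$. By (5),
$$|U'|\le|R|-L\le Ls .$$
Write $y_0=Fa+b$ in this basis. Lemma 3, applied to $(a,b-y_0)$, gives $Fa=u_f$ and $b=y_0-u_f$ for some $f\in\mathbb C^L$.

The vector $b$ vanishes on at most one test in each class. Hence $U'$ contains at least $|R|-L$ tests, and the bound on $|U'|$ leaves room for nothing else. It follows that $f(l)\in A_l$ for every $l$. It also follows that the constant atom is not used, so $\sum_lf(l)=0$. Thus $\operatorname{span}U=\operatorname{span}U_f$, and $|U|=K$.

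Finally, no atom outside $U_f$ lies in $\operatorname{span}U_f$. For atoms outside the grid this follows from Lemma 3. For one of the $L+1$ omitted grid atoms, the dependency would give a signal $u_{f'}$ for which exactly one of the numbers $f'(0),\dots,f'(L-1),\sum_lf'(l)$ is nonzero. This is impossible. Therefore $U=U_f$. ∎

ETH states that, for some $\delta>0$, 3-SAT on $k$ variables cannot be solved in time $O(2^{\delta k})$. By the sparsification lemma [18] and the standard reduction, it implies the same statement, with a smaller $\delta$, for Subset Sum with $k$ numbers of $O(k)$ bits.

**Corollary 2.** *Consider the problem of deciding whether $y\in\mathbb Z^N$ has a representation in $[F,I]$ with at most $K$ atoms, where $N$ is a power of two.*

*(a) For every $\varepsilon>0$, the problem restricted to $K\le N^{1/2+\varepsilon}$ is NP-complete.*

*(b) Assume ETH. There is $c>0$ such that, for every sufficiently large constant $C$, the problem restricted to $K\le C\sqrt N$ cannot be solved in time $O(|y|^{cC^2})$.*

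*(c) Assume ETH. If $K_0(N)/\sqrt N\to\infty$, the problem restricted to $K\le K_0(N)$ cannot be solved in polynomial time.*

*Proof.* (a) A support can be verified by linear algebra over $\mathbb Q(\omega)$, so the problem is in NP. Given a Subset Sum instance with numbers $v_1,\dots,v_k$ and target $v$, use the sets $\{0,v_i\}$ and $\{-v\}$. Add copies of $\{0\}$ until $L$ is a power of two. Take for $M$ a polynomially large power of two with $M>6L$ and $N^\varepsilon\ge2\sqrt L$. Now apply (4) and Proposition 2.

(b) We use the usual splitting argument for $L$-SUM (cf. [19]). Let $L$ be the largest power of two with $4L\le C^2$. Divide the $k$ numbers into $L$ nearly equal groups. Let $A_l$ be the set of subset sums of group $l$, and subtract the target from $A_0$. Take $s=2^{\lceil k/L\rceil}$, and let $M$ be the least power of two above $Ls(s+1)$.

Then $K\le C\sqrt N$ and $N=O(L^3s^4)$. For fixed $C$, the construction time and $|y|$ are at most $2^{O(k/L)}k^{O(1)}$, with an absolute constant in the first exponent. Since $L>C^2/8$, the assumed algorithm would solve Subset Sum in time $2^{O((c+1/L)k)}k^{O(1)}$. This contradicts ETH when $c$ is small and $C$ is large.

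(c) A polynomial algorithm would contradict (b) for a large enough $C$. The finitely many lengths with $K_0(N)<C\sqrt N$ are handled by exhaustive search. ∎

**Remark 1.** The reduction preserves the number of solutions. By [20], finding the sparsest representation therefore remains NP-hard, under randomized reductions, when it is promised to be unique.

**Remark 2.** The number of sparse representations of a signal was studied in [21]. Proposition 1 bounds the number of supports by $N^{O(C^2)}$ when $K\le C\sqrt N$ and $C\ge1$. This is unconditionally sharp for large $C$. Take $A_0=\{-Lj,\dots,-1\}$ and $A_l=\{1,\dots,j\}$ for $l\ge1$. For fixed $L$ we obtain $N=O(j^4)$ and $j^{L-1}=\Omega(N^{(L-1)/4})$ sparsest representations.

### C. Noisy Signals of Arbitrary Length

The preceding construction uses very large numbers, and it uses subgroups of $\mathbb Z_N$. For prime $N$ it has no exact analogue, since any $N$ atoms are then independent [22]. The next result removes both features.

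Call a set $\mathcal N$ of lengths *admissible* if, given $n$, an element of $\mathcal N$ between $n$ and $n^{O(1)}$ can be found in time $n^{O(1)}$. The primes and the powers of two are examples.

**Proposition 3.** *Fix $\varepsilon,c>0$ and an admissible set $\mathcal N$. Consider inputs with $N\in\mathcal N$, $K\le N^{1/2+\varepsilon}$, and $y\in\mathbb C^N$ given with $O(\log N)$ bits per sample. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm distinguishes the cases*
$$\sigma_K(y)\le N^{-c}\qquad\text{and}\qquad\sigma_{K+\lfloor N^{1/6}\rfloor}(y)\ge\tfrac12 .$$

*Proof.* See the Appendix. There the picket fences are replaced by periodic sequences under a Gaussian window, and the powers $\tau^i$ by random integers of polynomial size. ∎

No bound is imposed on the coefficients of the competing approximations. Since $c$ is arbitrary, the proposition rules out every polynomial approximation factor for the error.

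## IV. Generalizations: Other Dictionaries

We first extend the algorithm to Vandermonde frames and local bases. Let $\Psi_{n,m}=\xi_m^n$ for $0\le n<N$ and $0\le m<M$, with given distinct nonzero $\xi_m$. Let $\Phi$ be a basis in which every atom is supported in an interval of length $L_\Phi$.

**Proposition 4.** *Let $2K_p\le N$ and*
$$\kappa=\left\lfloor\frac{(2K_p+L_\Phi-1)K_q}{N-2K_p+1}\right\rfloor .$$
*The supports of all $(K_p,K_q)$-sparse representations of $y$ in $[\Psi,\Phi]$ can be listed in $(N+M)^{O(\kappa+1)}$ operations.*

*Proof.* For $p\le K_p$ there are $N-2p+1$ windows of length $2p$. Each local atom meets at most $2p+L_\Phi-1$ of them. So some window meets at most $\kappa$ of the local atoms in the representation. Run Algorithm 1 with $\xi_m$ in place of $\omega^m$, and with
$$w(t)=y-\sum_{j\in J}t_j\Phi_j,\qquad b(t)=\Phi^{-1}(y-\Psi a(t)).$$
The case $p=0$ gives $(0,\Phi^{-1}y)$. The rest of the proof of Proposition 1 is unchanged. ∎

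The case $\kappa=0$ is exactly the condition obtained in [3] for nonperiodic Vandermonde matrices. The lower bound extends in a different direction, which covers the Walsh–Hadamard basis and multidimensional Fourier bases.

**Proposition 5.** *Proposition 2 holds when $F$ is the Fourier matrix of any abelian group of order $LM^2$. In particular, Corollary 2 holds for the union of the Walsh–Hadamard and canonical bases.*

*Proof.* Choose subgroups $G_1\subseteq G_2$ of orders $M$ and $LM$. Let the grid consist of the spikes on $G_2$ and the characters in the annihilator $G_1^\perp$. These characters have $L$ distinct restrictions to $G_2$. Likewise, the points of $G_2$ induce $L$ distinct characters of $G_1^\perp$.

The uncertainty principle holds in every finite abelian group (see [23]). So the proof of Lemma 3 applies to the cosets of $G_2$ and of $G_1^\perp$. The signals $u_f$ are now those that are supported on $G_2$ and constant on cosets of $G_1$. In the rest of the construction, cosets of $G_1$ replace residue classes modulo $LM$. ∎

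Finally, we complement Proposition 3 with an algorithm that tolerates noise and applies to any dictionary. It relies on Maurey's sampling argument [24].

**Proposition 6.** *Let $D$ have $M\ge N$ unit-norm columns and mutual coherence $\mu$. Suppose we are given $B\ge2\eta>0$ such that some $K$-sparse $x$ has $\|x\|_2\le B$ and $\|y-Dx\|_2\le\eta$. Then a $K$-sparse $x'$ with $\|y-Dx'\|_2\le18K\eta$ can be found with*
$$M^{O((1+\mu^2K^2)\log M\,\log(B/\eta))}$$
*arithmetic operations and comparisons.*

*Proof.* Let $G=D^*D-I$. Suppose that $x'$ is $K$-sparse and $\|x-x'\|_2\le\rho$, where $\rho\ge12\sqrt K\eta$. The vector $z=x-x'$ lies in the convex hull of the $4M$ vectors obtained by multiplying a coordinate vector by $\pm2\sqrt K\rho$ or $\pm2i\sqrt K\rho$. By Hoeffding's inequality, some average $\tilde z$ of $t=O((1+\mu^2K^2)\log M)$ of these vectors satisfies
$$\|G(z-\tilde z)\|_\infty\le\rho/(12\sqrt K).$$
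Then $x'+D^*(y-Dx')-G\tilde z$ is within $\rho/(6\sqrt K)$ of $x$ in every entry. Keeping its $K$ largest entries at most doubles this bound. The result is therefore within Euclidean distance $\rho/2$ of $x$.

Start from $x'=0$ and $\rho=B$. At each step, branch over the $(4M)^t$ averages and halve $\rho$, until $\rho<12\sqrt K\eta$. Some branch ends with residual at most $\eta+\sqrt{2K}\rho\le18K\eta$. Return the branch with the smallest residual. ∎

For $[F,I]$ and polynomially bounded $B/\eta$, this is quasi-polynomial time whenever $K\le\sqrt N\log^{O(1)}N$.

## V. Conclusions

Under ETH, the worst-case complexity of sparse representation in Fourier and canonical bases is governed by the ratio $K^2/N$. The problem is polynomial when this ratio is bounded, with an exponent proportional to the bound, and it is not polynomial when the ratio tends to infinity. At $K=N^{1/2+\varepsilon}$ the problem is NP-hard. Its noisy version is hard, under randomized reductions, for every admissible family of lengths.

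The exact lower bound needs lengths with a large square factor, and we make no such claim for exact data of prime length. Algorithm 1 is analyzed in exact arithmetic only. We leave open whether the number of atoms can be approximated within a constant factor in polynomial time.

## Appendix: Proof of Proposition 3

### A. Constructing the Signal

We reduce from three-dimensional matching, which is NP-complete [25]. The input is a set $\mathcal T\subseteq\{0,\dots,q-1\}^3$. The question is whether some subset of $\mathcal T$ takes each value exactly once in each coordinate. As in discrete tomography [26], we regard such a matching as a binary array with prescribed marginals.

By adding an isolated triple if necessary, assume that $q$ is odd. Then $q$, $q+1$ and $q+2$ are pairwise coprime. Put $L=q(q+1)(q+2)$, and identify $\mathcal T$ with a subset of $\mathbb Z_L$ by the Chinese remainder theorem.

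Let $\mathcal V$ be the space of functions on $\mathbb Z_L$ that sum to zero over every residue class modulo each of $q$, $q+1$ and $q+2$. It is spanned by the characters $l\mapsto\mathbf e(kl/L)$ with $k\in\mathcal B$. Here $\mathcal B$ is the set of $k\in\mathbb Z_L$ divisible by none of $L/q$, $L/(q+1)$ and $L/(q+2)$. Let $f_0$ be the indicator of $\{0,\dots,q-1\}\subseteq\mathbb Z_L$. A function $f:\mathbb Z_L\to\{0,1\}$ supported in $\mathcal T$ is a matching if and only if $f-f_0\in\mathcal V$. Functions on $\mathbb Z_L$ are extended periodically to $\mathbb Z$.

We may assume $\varepsilon\le1/100$. Choose a polynomially large $N\in\mathcal N$ with $L\le N^{\varepsilon/2}$. All estimates below hold once $N$ exceeds a constant depending on $\varepsilon$ and $c$. Set
$$T=\lceil\sqrt N\log N\rceil,\quad r=\lceil\log^3N\rceil,\quad h=\lceil N^{1/5}\rceil,\quad\nu=2Lh,\quad w(t)=e^{-\pi t^2/N}.$$

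The atoms now have unit norm, so $\|D\|=\sqrt2$. Time indices are represented in $(-N/2,N/2]$. Let $\Omega(\rho)$ consist of the following atoms:

- the spikes at $|n|\le\rho$;
- the Fourier atoms whose index is within cyclic distance $\rho$ of $kN/L$ for some $k\in\mathcal B$.

Then $|\Omega(\rho)|\le L(2\rho+1)$. Write $\Omega=\Omega(T)$.

The *tests* are the spikes at $0\le n<\nu$. We divide them into $h$ *blocks* of $2L$ consecutive positions. Test $n$ receives the label $v(n)=1$ if $\lfloor n/L\rfloor$ is odd and $n\bmod L\in\mathcal T$, and the label $v(n)=0$ otherwise. Thus each block has two tests in each class $l\in\mathbb Z_L$. Their labels are $0$ and $1$ if $l\in\mathcal T$, and both are $0$ if not.

Let $E$ be $\Omega$ without the tests. Define a vector $x$ supported in $\Omega$ as follows. At test $n$, put
$$x_n=N\,w(n)\,(v(n)-f_0(n)).$$
On $E$, take independent uniform entries from $\{1,\dots,Q\}$, where $Q$ is the least power of two with $Q\ge N^9$. Finally, set
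$$y=Dx,\qquad K=|E|+h|\mathcal T|\le|\Omega|\le N^{1/2+\varepsilon}.$$

We prove two claims.

1. If there is a matching, then $\sigma_K(y)\le N^{O(1)}e^{-\pi\log^2N}$.
2. If there is none, then $\sigma_{K+\lfloor N^{1/6}\rfloor}(y)>1$ with probability at least $1-1/N$.

The proposition follows by rounding each sample to accuracy $N^{-c-1}$. Indeed, the samples have modulus $N^{O(1)}$, and each $\sigma_j$ is $1$-Lipschitz.

### B. A Matching Gives a Good Approximation

Let $f$ be a matching, and write
$$g(n)=f(n)-f_0(n)=\sum_{k\in\mathcal B}g_k\,\mathbf e(kn/L),\qquad|g_k|\le1 .$$
Define $u_n=N\sum_{j\in\mathbb Z}w(n+jN)g(n+jN)$. Poisson summation gives
$$(F^*u)_m=N\sum_{k\in\mathcal B}g_k\sum_{j\in\mathbb Z}w(m-kN/L+jN).$$
Let $a$ be the restriction of $F^*u$ to the Fourier atoms of $\Omega$. Let $b_n=Nw(n)g(n)$ for $|n|\le T$, and $b_n=0$ otherwise. Both $Fa$ and $b$ differ from $u$ only by Gaussian tails beyond $T$. Hence
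$$\|Fa-b\|_2\le N^{O(1)}e^{-\pi\log^2N}.$$

The vector $x'=x+(a,-b)$ is supported in $\Omega$. At test $n$ it equals $Nw(n)(v(n)-f(n))$, which is nonzero at exactly $|\mathcal T|$ tests of each block. So $\|x'\|_0\le K$, and the first claim follows.

### C. The Structure of Approximate Dependencies

For the second claim we must describe the sparse vectors $z$ for which $Dz$ is small. We begin with those supported near $\Omega$.

**Lemma 5.** *Let $z=(a,b)$ be supported in $\Omega(2T)$, and let $\eta=\|Dz\|_2$. Then $\|z\|_2\le60^r\eta$. Moreover, there are polynomials $p_l$, $l\in\mathbb Z_L$, of degree less than $r$, such that $(p_l(t))_l\in\mathcal V$ for every real $t$ and*
$$|b_n+p_{n\bmod L}(n)|\le2\eta\qquad\text{for }|n|\le2T .$$

*Proof.* Let $u=Fa$. For each frequency $m$ in the support of $a$, we have $\omega^{mn}=\mathbf e(kn/L)\,\mathbf e(\xi n/N)$ with $k\in\mathcal B$ and $|\xi|\le2T$. Replace each second factor by its Taylor polynomial of degree $r-1$. This defines polynomials $p_l$ with $(p_l(t))_l\in\mathcal V$. For $|n|\le3T$, they satisfy
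$$|u_n-p_{n\bmod L}(n)|\le\frac{\|a\|_1}{\sqrt N}\cdot\frac{(12\pi T^2/N)^r}{r!}\le200^{-r}\|a\|_2. \tag{7}$$

For $|n|>2T$ we have $b_n=0$, so $|u_n|\le\eta$. In each class modulo $L$, choose $r$ nodes in $(2T,3T]$ with equal spacing $L\lfloor T/(rL)\rfloor\ge T/(2r)$. On $[-2T,2T]$, the absolute values of the Lagrange polynomials of these nodes sum to at most
$$\sum_{i=0}^{r-1}\frac{(10r)^{r-1}}{i!\,(r-1-i)!}=\frac{(20r)^{r-1}}{(r-1)!}\le55^r .$$
Use (7) at the nodes, interpolate $p_l$, and use (7) again. This gives
$$\|a\|_2=\|u\|_2\le2\sqrt N\,55^r\left(\eta+200^{-r}\|a\|_2\right).$$
Hence $\|a\|_2\le4\sqrt N\,55^r\eta$. Since $\|b\|_2\le\|a\|_2+\eta$, we obtain $\|z\|_2\le60^r\eta$. The right side of (7) is then at most $\eta$. The last assertion follows because $|b_n+u_n|\le\eta$. ∎

Next we show that a small number of distant atoms can be discarded.

**Lemma 6.** *Suppose $\|Dz\|_2\le1$, and $z$ uses at most $2\nu$ atoms outside $\Omega$. Then there is $z'$ supported in $\Omega(2T)$ that agrees with $z$ on $\Omega$ and satisfies $\|Dz'\|_2\le6$.*

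*Proof.* Let $\ell=\lfloor N^{1/4}\rfloor$, so that $(2\nu+1)\ell\le T$. By the pigeonhole principle, there is $\rho\in[T,2T-\ell]$ such that $z$ vanishes on $\Omega(\rho+\ell)\setminus\Omega(\rho)$. Let $z'$ be the restriction of $z$ to $\Omega(\rho)$, and let $z''=z-z'$. The support $O'$ of $z''$ has at most $2\nu$ atoms, all outside $\Omega(\rho+\ell)$.

We isolate these atoms with short filters. Put $n_0=\lfloor\ell/(rL)\rfloor$. For $s\in\{1,L\}$, define
$$W(\theta)=\Big|\frac1{n_0}\sum_{j=0}^{n_0-1}\mathbf e(j\theta)\Big|^2,\qquad H_s(\theta)=(1-W(s\theta))^r .$$
These filters have three properties.

- $H_s$ is a trigonometric polynomial of degree at most $\ell$, with $0\le H_s\le1$.
- Each Fourier coefficient of $1-H_s$ has modulus at most $\int_0^1(1-H_s)\le r\int_0^1W=r/n_0\le1/(4\nu)$.
- If $\theta$ is within $2T/N$ of a multiple of $1/s$, then $H_s(\theta)\le N^{-r/3}$. This follows from $1-W(\theta)\le2\pi^2n_0^2\theta^2$.

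For a spike $\alpha\in O'$, let $\varphi_\alpha=F\operatorname{diag}(H_L(m/N))F^*\alpha$. For a Fourier atom $\alpha\in O'$, let $\varphi_\alpha=\operatorname{diag}(H_1(n/N))\,\alpha$. In its own basis, each atom is spread over a distance of at most $\ell$. So $\varphi_\alpha$ is orthogonal to the atoms of $\Omega(\rho)$ from that basis. Its inner product with an atom of the other basis has modulus $N^{-1/2}$ times the corresponding filter value. Therefore
$$|\varphi_\alpha^*\beta|\le N^{-r/3}\quad(\beta\in\Omega(\rho)),\qquad|\varphi_\alpha^*\beta-\mathbf 1_{\alpha=\beta}|\le\frac1{4\nu}\quad(\beta\in O').$$

Let $A$ be the matrix with rows $\varphi_\alpha^*$. Both filters are contractions, so $\|A\|\le\sqrt2$. The estimates above give
$$\|ADz''\|_2\ge\tfrac12\|z''\|_2,\qquad\|ADz'\|_2\le2N^{1-r/3}\|z'\|_2 .$$
By Lemma 5, $\|z'\|_2\le60^r(1+\sqrt2\|z''\|_2)$. Since $ADz''=ADz-ADz'$, we conclude that
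$$\tfrac12\|z''\|_2\le\sqrt2+2N^{1-r/3}60^r\left(1+\sqrt2\|z''\|_2\right).$$
The factor $N^{1-r/3}60^r$ tends to zero. Hence $\|z''\|_2\le3$, and $\|Dz'\|_2\le1+3\sqrt2<6$. ∎

### D. Few Random Coefficients Can Be Cancelled

Let $d=\lceil(7LT)^2/N\rceil=O(L^2\log^2N)$. Note that $2d\le\nu$.

**Lemma 7.** *Fix a set $\Gamma\supseteq\Omega$ of at most $7LT$ atoms, and a set $J\subseteq E$ with $|J|\ge2d$. Consider the event that some $z$ supported in $\Gamma$ satisfies $\|Dz\|_2\le6$ and agrees with $x$ on $J$. Its probability is at most $N^{-4|J|}$.*

*Proof.* The Gram matrix of $\Gamma$ differs from the identity by a matrix of squared Frobenius norm at most $|\Gamma|^2/(2N)$. So it has at most $d$ eigenvalues below $1/4$. Let $V$ be the span of their eigenvectors. Any $z$ as in the statement is within distance $12$ of $V$.

Take a basis matrix for the restriction of $V$ to $J$. Choose a full square submatrix whose determinant has the largest modulus, and let $J_0$ be its set of rows. Then $|J_0|\le d$. By Cramer's rule, every $v\in V$ satisfies $v_i=\sum_{j\in J_0}\gamma_{ij}v_j$ for $i\in J$, with $|\gamma_{ij}|\le1$. The set $J_0$ and the numbers $\gamma_{ij}$ depend only on $\Gamma$ and $J$.

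The event therefore implies
$$\Big|x_i-\sum_{j\in J_0}\gamma_{ij}x_j\Big|\le12(d+1)\qquad\text{for all }i\in J\setminus J_0 .$$
Given the entries on $J_0$, this leaves at most $N$ values for each of at least $|J|/2$ independent entries. The probability is thus at most $(N/Q)^{|J|/2}\le N^{-4|J|}$. ∎

We apply the lemma to two families of pairs $(\Gamma,J)$:

- (i) $|J|\ge\nu$ and $\Gamma=\Omega\cup O$, where $|O|\le2|J|$;
- (ii) $|J|\ge2d$ and $\Gamma=\Omega(2T)$.

In both cases $|\Gamma|\le7LT$. Each family has at most $(2N+1)^{3j}$ pairs with $|J|=j$. By the union bound, with probability at least $1-1/N$ none of these events occurs. We fix such an outcome.

### E. A Good Approximation Gives a Matching

Suppose that $\|x'\|_0\le K+N^{1/6}$ and $\|y-Dx'\|_2\le1$. Put $z=x-x'$, and define three sets:

- $J$, the atoms of $E$ that $x'$ does not use;
- $O$, the atoms outside $\Omega$ that $x'$ uses;
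- $X$, the tests that $x'$ uses.

The sparsity bound reads
$$|O|+|X|\le|J|+h|\mathcal T|+N^{1/6}\le|J|+\nu. \tag{8}$$
The vector $z$ is supported in $\Omega\cup O$ and agrees with $x$ on $J$. If $|J|\ge\nu$, then (8) would give an event of family (i). Hence $|J|<\nu$ and $|O|\le2\nu$.

Lemma 6 now provides a vector $z'$, which still agrees with $x$ on $J$. Since no event of family (ii) occurs, $|J|<2d$. Thus
$$|X|\le h|\mathcal T|+2d+N^{1/6}. \tag{9}$$

Apply Lemma 5 to $z'$, and set $P_l=f_0(l)-p_l/N$. Then $(P_l(t))_l-f_0\in\mathcal V$ for every real $t$. At a test $n\notin X$ of class $l$, we have $z'_n=x_n$. Consequently,
$$|P_l(n)-v(n)|\le\frac{12}N+1-w(n)<\frac1{2L}. \tag{10}$$

Consider the $2L$ real polynomials $|P_l(t)-v|^2-(2L)^{-2}$, for $l\in\mathbb Z_L$ and $v\in\{0,1\}$. Those that are not identically zero have at most $4Lr$ real roots in total. Call a block *quiet* if the real interval that it spans contains none of these roots. At least $h-4Lr$ blocks are quiet.

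In a quiet block, (10) extends by continuity. If the block contains a test $n\notin X$ of class $l$, then
$$|P_l(t)-v(n)|<\frac1{2L}\qquad\text{for every }t\text{ in its interval}. \tag{11}$$
For $l\in\mathcal T$ the two tests of class $l$ have different labels, so at least one of them belongs to $X$. Every quiet block therefore contains at least $|\mathcal T|$ elements of $X$.

If every quiet block contained more, we would have
$$|X|\ge(h-4Lr)(|\mathcal T|+1)\ge h|\mathcal T|+h-4Lr(L+1).$$
This contradicts (9), because $h\ge N^{1/5}$ and $L\le N^{1/200}$. So some quiet block contains exactly $|\mathcal T|$ elements of $X$, one in each class of $\mathcal T$.

In that block, every class $l$ has a test outside $X$. Let $f(l)$ be its label. Then $f$ is binary and supported in $\mathcal T$. Fix any $t$ in the interval of the block. By (11), $|P_l(t)-f(l)|<1/(2L)$ for all $l$.

It follows that the sum of $f-f_0$ over any residue class modulo $q$, $q+1$ or $q+2$ has absolute value less than $1/2$. Such a sum is an integer, so it is zero. Thus $f-f_0\in\mathcal V$, and $f$ is a matching. This proves the second claim, and with it Proposition 3. ∎
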